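\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qedbox}{\hfill$\Box$}
\begin{document}

\title{Exact tails of the distribution of finite--time Lyapunov exponents on strange nonchaotic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the large deviation function of finite--time Lyapunov exponents on the strange nonchaotic attractors of concave pinched maps, at every parameter beyond the blowout bifurcation. For almost every driving frequency it consists of two straight lines, and it gives the exact rate at which the fraction of positive exponents decays. For general frequencies we locate a sharp arithmetic threshold between exponential and power--law decay, and find the optimal exponent on each side. The variance has decay exponent two for almost every single frequency. We also obtain the exact rate for the Harper map at its nonsmooth saddle--node bifurcation.
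\end{abstract}
\maketitle

\section{INTRODUCTION}

A negative Lyapunov exponent $\Lambda$ means that neighbouring orbits converge eventually, but it does not say how long one must wait. On the strange nonchaotic attractors (SNAs) discovered by Grebogi {\it et al.} \cite{gopy} the wait can be arbitrarily long: the $N$--step exponent $\lambda_N$ is positive with a nonzero probability $F_+(N)$, however large $N$ is \cite{pf}.

Prasad and Ramaswamy \cite{pr} compared the distributions of $\lambda_N$ for four routes to SNAs. They reported that $F_+(N)$ falls exponentially for the torus collision, fractalization and blowout routes, and as a power for the intermittency route. Their variances decayed with exponents between $0.97$ and $1.71$. These findings were numerical.

The strongest theorem known to us is due to Remo, Fuhrmann and J\"ager \cite{rfj}. For a class of pinched skew products with Diophantine forcing they proved
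\[
e^{-\gamma_+N}\le F_+(N)\le e^{-\gamma_-N}
\]
for some constants $\gamma_+\ge\gamma_->0$. The constants are not shown to agree. For the standard example the proof, which builds on Ref.~\cite{gj}, also needs a sufficiently large parameter. These authors expect similar behaviour at nonsmooth saddle--node bifurcations, but leave that case open.

In this paper we obtain

(i) the full large deviation function of $\lambda_N$ for concave pinched maps of product form, and hence the exact decay rate of $F_+$, at all parameters beyond the blowout;

(ii) the optimal exponential or power--law bound on $F_+$ for every frequency vector, with a sharp threshold between the two;

(iii) the decay exponent of the variance; and

(iv) the exact rate at the nonsmooth saddle--node bifurcation of the Harper map.

\noindent We also prove exponential decay for the blowout map of Ref.~\cite{pr} in an explicit parameter window.

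Several ingredients are borrowed. Keller \cite{keller2} treated the logarithm of an invariant graph as a queue, in the setting of chaotic driving. Cutting a logarithmic sum into blocks of continued--fraction length is standard for one frequency \cite{aj}. A threshold like that in (ii) governs localization for the almost Mathieu operator \cite{ayz,jl}. The main new step is Lemma~1, which expresses $\lambda_N$ through sums over the rotation and the initial height.

Section~II defines the systems. The theorems are stated and proved in Sec.~III, and Sec.~IV summarizes them and their limits.

\section{DYNAMICAL SYSTEMS}

The driving is a minimal rotation $\theta_j=\theta+j\omega$ of the torus $\mathbb T^D$. We write $\|\theta\|$ for the sup--norm distance to $0$, $\Prob$ for Lebesgue measure in $\theta$, and $t^+=\max(t,0)$. The arithmetic of $\omega$ enters through
\begin{equation}
\beta=\limsup_{n\to\infty}\frac1n\ln\frac1{\|n\omega\|}\in[0,\infty].
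\end{equation}
All Diophantine vectors, and so almost all vectors, have $\beta=0$.

Our main system is the pinched map
\begin{equation}
x_{n+1}=g(\theta_n)f(x_n),\qquad x\ge0. \label{map}
\end{equation}
Here $f$ is $C^2$, bounded and strictly concave, with $f(0)=0$, $f'(0)=1$ and $f'>0$. The function $g$ is continuous and has a single zero of order $k>0$, meaning $C^{-1}\|\theta\|^k\le g(\theta)\le C\|\theta\|^k$. The only condition on the size of $g$ is that the blowout has occurred:
\begin{equation}
L=\int\ln g\,d\theta>0 .
\end{equation}

Let $X=\sup g\,\sup f$, and let $\varphi_n(\theta)$ be the value at time $0$ of the orbit started from $X$ at time $-n$. These functions decrease to an invariant graph $\varphi$, which is the SNA \cite{keller}. With $x_j=\varphi(\theta_j)$ we put
\begin{equation}
\lambda_N=\frac1N\sum_{j=0}^{N-1}\ln\left|\frac{dx_{j+1}}{dx_j}\right|,\qquad
\Lambda=\int\lambda_1\,d\theta,\qquad F_+(N)=\Prob(\lambda_N>0). \label{ftle}
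\end{equation}

The model of Ref.~\cite{gopy} is $x_{n+1}=2\alpha\tanh(x_n)\cos2\pi\theta_n$. In the variables $|x|$ and $2\theta+\frac12$ it has the form (\ref{map}), with frequency $2\omega$, $D=k=1$ and $L=\ln\alpha$. The $D$--frequency model of Ref.~\cite{rfj} also has this form after rescaling $x$, with $k=1$.

The blowout map \cite{yl} studied in Ref.~\cite{pr} is
\begin{equation}
x_{n+1}=[a\cos2\pi\theta_n+b]\sin2\pi x_n . \label{sine}
\end{equation}
It is not monotone, and for it we prove only an upper bound.

Our last system is the Harper map,
\begin{equation}
x_{n+1}=E-2\kappa\cos2\pi\theta_{n+1}-1/x_n,\qquad \kappa>1,\quad D=1. \label{harper}
\end{equation}
It governs the ratios $x_n=\psi_{n+1}/\psi_n$ of solutions of $H_\theta\psi=E\psi$, where
\[
(H_\theta\psi)_n=\psi_{n+1}+\psi_{n-1}+2\kappa\cos(2\pi\theta_n)\psi_n .
\]
We take $E$ to be the top of the spectrum. At this value an attracting graph $\varphi^+$ collides with a repelling graph $\varphi^-$ in a nonsmooth saddle--node bifurcation \cite{herman,bjer}. The definitions (\ref{ftle}) are then used with $\varphi^+$ in place of $\varphi$.

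\section{RESULTS}

For chaotic motion the distribution of $\lambda_N$ is usually described by a smooth large deviation function with a quadratic minimum. For the map (\ref{map}) we find a corner instead. We shall see that $\Lambda<0$, and we put
\[
c=1+|\Lambda|/L .
\]

\medskip\noindent{\bf Theorem 1.} {\it Consider the map (\ref{map}) with $\beta=0$. Then $\lambda_N\le L+o(1)$ uniformly, and for every open interval $U$ that meets $(-\infty,L)$,
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\Prob(\lambda_N\in U)=-\inf_U I,\qquad
I(\lambda)=\frac Dk\times\begin{cases}\Lambda-\lambda,&\lambda\le\Lambda,\\ (\lambda-\Lambda)/c,&\Lambda\le\lambda\le L,\\ \infty,&\lambda>L.\end{cases} \label{ldp}
\end{equation}
In particular,}
\begin{equation}
F_+(N)=e^{-\gamma N+o(N)},\qquad \gamma=\frac Dk\,\frac{L|\Lambda|}{L+|\Lambda|}. \label{gamma}
\end{equation}

The shape of $f$ thus matters only through $\Lambda$. For $f(x)=x/(1+x)$ we have $f'=(f/x)^2$, and Eq.~(\ref{means}) below gives $\Lambda=-L$ and $\gamma=DL/2k$. For $f=\tanh$, Lazarevi\'c's inequality $(\sinh x/x)^3\ge\cosh x$ says that $f'\le(f/x)^3$, so $|\Lambda|\ge2L$. The model of Ref.~\cite{gopy} therefore has $\frac23\ln\alpha\le\gamma<\ln\alpha$ for every $\alpha>1$.

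The next theorem covers all frequencies. It shows in particular that $\beta=0$ is necessary for Eq.~(\ref{gamma}).

\medskip\noindent{\bf Theorem 2.} {\it For the map (\ref{map}) and every minimal rotation,
\begin{equation}
\liminf_{N\to\infty}\frac{-\ln F_+(N)}{N}=\gamma\left(1-\frac{k\beta}L\right)^+ . \label{rate}
\end{equation}
If $L\le k\beta\le\infty$, then, with $1/0=\infty$ and $1/\infty=0$,}
\begin{equation}
\liminf_{N\to\infty}\frac{-\ln F_+(N)}{\ln N}=p,\qquad p=\frac{DL}{k\beta-L}. \label{power}
\end{equation}

So the decay is exponential exactly when $k\beta<L$. For $k\beta>L$ we have $F_+(N)\le N^{-p+o(1)}$, with equality along a subsequence.

Let $\sigma_N^2$ be the variance of $\lambda_N$. Let $\Delta_N$ be $N$ times the discrepancy of $\omega,\dots,N\omega$ on the circle.

\medskip\noindent{\bf Theorem 3.} {\it For the map (\ref{map}) with $D=k=1$, $g$ Lipschitz and $\beta=0$, and for $N\ge2$,}
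\begin{equation}
N\sigma_N\le C\Delta_N\ln^2N,\qquad N\sigma_N+(N+1)\sigma_{N+1}\ge\sigma_1>0 .
\end{equation}

For the golden mean $\Delta_N=O(\ln N)$, and for almost every $\omega$ we have $\Delta_N=N^{o(1)}$ \cite{kn}. In both cases $\limsup\,\ln\sigma_N^2/\ln N=-2$.

\medskip\noindent{\bf Theorem 4.} {\it Consider the Harper map at the top of the spectrum, with $\kappa>1$ and $\omega$ Diophantine, and put $\ell=\ln\kappa$. Then $\Lambda=-2\ell$ and $|\lambda_N|\le2\ell+o(1)$ uniformly. For $|\lambda|<2\ell$,
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\Prob(\lambda_N>\lambda)=-\frac{\lambda+2\ell}4 .
\end{equation}
In particular, $F_+(N)=\kappa^{-N/2+o(N)}$.}

\medskip
This is Eq.~(\ref{gamma}) with $k=2$, as for a quadratic tangency, and with $L=2\ell$, the exponent of the repeller.

In the proofs null sets are ignored and all $o(\cdot)$ terms are uniform in $\theta$. Constants $C$ may depend on the system and on fixed auxiliary parameters such as $\eps$.

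\subsection{Reduction to the rotation}

Write
\[
h_j=\ln x_j,\qquad S[m,n)=\sum_{m\le j<n}\ln g(\theta_j),\qquad S_n=S[0,n),\qquad A=\max\ln g>0 .
\]
The function $\eta(x)=\ln[x/f(x)]$ is continuous and strictly increasing on $[0,X]$, with $\eta(0)=0$. Taking logarithms in Eq.~(\ref{map}) gives
\begin{equation}
R_n:=\sum_{j=0}^{n-1}\eta(x_j)=S_n+h_0-h_n . \label{R}
\end{equation}

For $0<\eps<L$, choose $x_\eps\in(0,X)$ with $\eta(x_\eps)\le\eps$. Then $f(x)\ge e^{-\eps}\min(x,x_\eps)$. Iterating this along the orbits that define $\varphi_n$, and letting $n\to\infty$, gives
\begin{equation}
h_0\ge\min_{m\ge1}\{S[-m,0)-\eps m\}+\ln x_\eps . \label{queue}
\end{equation}
By Birkhoff's theorem the minimum is attained for almost every $\theta$. In particular $\varphi>0$ almost everywhere.

\medskip\noindent{\bf Lemma 1.} {\it For every minimal rotation, $\Lambda<0$ and}
\begin{equation}
N\lambda_N=S_N-c\max_{0\le j\le N}(h_0+S_j)^++o(N). \label{key}
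\end{equation}

\noindent{\it Proof.} We first recall why there are only two ergodic measures \cite{keller}. An invariant measure on $\mathbb T^D\times[0,X]$ projects to Lebesgue measure and is carried by $x\le\varphi(\theta)$. When $0<x<\varphi(\theta)$, the ratio $x/\varphi(\theta)$ increases strictly under the map, because $f(x)/x$ is strictly decreasing. Its integral is conserved, so this region has measure zero. Every invariant measure is therefore a mixture of those on $x=0$ and on $x=\varphi(\theta)$.

Divide Eq.~(\ref{R}) by $n$ and let $n\to\infty$ along return times to a set where $\ln\varphi$ is bounded. This gives the first of the relations
\begin{equation}
\int\eta(\varphi)\,d\theta=L,\qquad \int\ln f'(\varphi)\,d\theta=\Lambda-L , \label{means}
\end{equation}
and the second is the definition of $\Lambda$. Since $\ln f'<-\eta$ for $x>0$, we get $\Lambda<0$.

Now put $\chi=\ln f'+c\eta$. This continuous function vanishes at $x=0$, and by Eq.~(\ref{means}) it has mean zero on $\varphi$. So it has mean zero for every invariant measure. Its time averages then tend to zero uniformly, since otherwise a limit of empirical measures would be an invariant measure with nonzero mean. Hence
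\[
N\lambda_N=S_N+\sum_{j<N}\ln f'(x_j)=S_N-cR_N+o(N).
\]

It remains to estimate $R_N$. Since $R_n$ is nonnegative and nondecreasing, Eq.~(\ref{R}) gives $R_N\ge\max_j(h_0+S_j)^+-C$. Conversely, let $j\in[0,N]$ be the last time with $x_j\ge x_\eps$. Then
\[
R_j\le h_0+S_j-\ln x_\eps,\qquad R_N-R_j\le\eta(X)+\eps N .
\]
If there is no such time, $R_N\le\eps N$. As $\eps$ is arbitrary, Eq.~(\ref{key}) follows. \qedbox

\subsection{Sums over the rotation}

Put $r_j=-\ln\|\theta_j\|$. Then $\Prob(r_j\ge t)\le2^De^{-Dt}$, with equality for $t\ge\ln2$.

Let $1=q_0<q_1<\cdots$ be the times at which $\|n\omega\|$ reaches a new minimum, and let $\delta_i=\|q_i\omega\|$. Let $v_i$ be a shortest representative of $q_i\omega$ modulo $\mathbb Z^D$. The vector $q_{i+1}v_i-q_iv_{i+1}$ is integer and nonzero, and its norm is at most $2q_{i+1}\delta_i$. Therefore
\begin{equation}
\|n\omega\|\ge\delta_i\ge\frac1{2q_{i+1}}\qquad(0<n<q_{i+1}). \label{sep}
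\end{equation}
The first inequality also shows that $\beta=\limsup q_i^{-1}\ln(1/\delta_i)$.

For $q_i\le n<q_{i+1}$, cut $[0,n)$ into $\lceil n/q_i\rceil$ blocks of length $q_i$, the last possibly shorter. Call the largest $r_j$ in a block its {\it peak}, and let $r^*$ be the highest peak.

\medskip\noindent{\bf Lemma 2.} {\it All peaks but the highest are at most $\ln(2/\delta_i)$, and
\begin{equation}
S_n=Ln-k\sum\text{\rm peaks}+o(n). \label{peaks}
\end{equation}
Consequently, for $\beta<\infty$,}
\begin{equation}
(L-k\beta)n-kr^*-o(n)\le S_n\le Ln-kr^*+o(n). \label{sums}
\end{equation}

\noindent{\it Proof.} The first assertion follows from Eq.~(\ref{sep}). There are at most $n/q_i$ peaks besides the highest, so Eq.~(\ref{peaks}) implies Eq.~(\ref{sums}).

Call $j$ a $\rho$--visit if $\|\theta_j\|<\rho$. Suppose that $q'\ge1$ has $\delta'=\|q'\omega\|<2\rho$, and that $J\ge0$ is an integer. We claim that
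\begin{equation}
8J\rho\le1,\quad 4J\rho q'\le n\delta'
\quad\Longrightarrow\quad
\#\{\rho\text{--visits among $n$ consecutive times}\}\le\frac{2n}{J+1}. \label{count}
\end{equation}
To see this, let $s=\lceil2\rho/\delta'\rceil$, so that $2\rho\le s\delta'<4\rho$. For $1\le\nu\le J$ we have $\|\nu sq'\omega\|=\nu s\delta'\ge2\rho$. The translates of the set of visits by $\nu sq'$, $0\le\nu\le J$, are therefore disjoint. They lie within $2n$ consecutive times, which proves the claim.

Next, a block of length at most $q=q_i$ contains at most $1+16q\sqrt\rho$ visits, for any $\rho\le1$. Indeed, if there are two or more, let $q'<q$ be the smallest gap between them. The bound is clear if $q'\ge\rho^{-1/2}$. Otherwise apply (\ref{count}) with $n=q$ and $J=\lfloor\rho^{-1/2}/8\rfloor$. Its hypotheses hold because $\delta'\ge1/2q$ by Eq.~(\ref{sep}).

Fix $M>0$ and write $\ln g=g_M-k(r-M)^+$, where $r=-\ln\|\theta\|$. The function $g_M$ is bounded, and continuous except at one point. Its time averages therefore converge uniformly to its integral, which tends to $L$ as $M\to\infty$.

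In one block, the terms $(r_j-M)^+$ other than the peak add up to at most
\[
\int_M^\infty16qe^{-t/2}dt=32qe^{-M/2}.
\]
Over all blocks they add up to at most $64ne^{-M/2}$. Replacing $(r-M)^+$ by $r$ at the peaks changes the sum by at most $2Mn/q=o(n)$. Letting $n\to\infty$ and then $M\to\infty$ proves Eq.~(\ref{peaks}). \qedbox

\medskip
One special case will be used twice. If a block of length $q=q_i$ contains a time $j$ with $\|\theta_j\|<1/4q$, then $r_j$ is its peak by Eq.~(\ref{sep}). The sum of $\ln g$ over that block is then
\begin{equation}
Lq-kr_j+o(q). \label{block}
\end{equation}

\subsection{Exponential tails}

Here we prove Theorem~1 and Eq.~(\ref{rate}).

\medskip\noindent{\it Upper bound on the right tail.} Suppose $L'=L-k\beta>0$, and take $\eps<L'/4$. Lemma~1 gives
\begin{equation}
N\lambda_N\le-(c-1)(h_0+S_N)-h_0+o(N). \label{half}
\end{equation}
Let $m$ attain the minimum in Eq.~(\ref{queue}). Applying Eq.~(\ref{sums}) to $[-m,0)$ and to $[-m,N)$ gives
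\begin{align}
h_0&\ge(L'-2\eps)m-k\max_{-m\le j<0}r_j-C, \label{h0}\\
h_0+S_N&\ge(L'-2\eps)(m+N)-k\max_{-m\le j<N}r_j-C. \nonumber
\end{align}
Thus $\lambda_N\ge\lambda$ implies that, for some $m\ge1$ and some $j\in[-m,N)$,
\[
kr_j\ge\frac{\lambda+(c-1)(L'-2\eps)}c\,N+(L'-2\eps)m-o(N).
\]
Sum the probabilities of these events over $j$ and $m$, and then let $\eps\to0$. The result is
\begin{equation}
\limsup_{N\to\infty}\frac1N\ln\Prob(\lambda_N\ge\lambda)\le-\frac{D}{kc}\,[\lambda+(c-1)L']. \label{upper}
\end{equation}

\medskip\noindent{\it Lower bound on the right tail.} For $w>0$ consider the event $kr_{-1}\ge wN$. It has probability $2^De^{-DwN/k}$ for large $N$, and on it $h_0\le-wN+C$. Suppose that, for some $L''>0$ and along some sequence of $N$, this event also forces
\begin{equation}
S_j=L''j+o(N)\qquad(0\le j\le N). \label{linear}
\end{equation}
Lemma~1 then gives $\lambda_N\ge L''-c(L''-w)^+-o(1)$. If $-(c-1)L''<\lambda<L''$, it follows that $\lambda_N>\lambda$ for large $N$ whenever $cw>\lambda+(c-1)L''$. So, if Eq.~(\ref{linear}) holds for each $w>0$, then along the sequence
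\begin{equation}
\liminf\frac1N\ln\Prob(\lambda_N>\lambda)\ge-\frac D{kc}\,[\lambda+(c-1)L'']. \label{lower}
\end{equation}

If $\beta=0$, then $\|\theta_j\|\ge\|(j+1)\omega\|-e^{-wN/k}\ge e^{-o(N)}$ for $0\le j<N$. By Eq.~(\ref{sums}), Eq.~(\ref{linear}) holds along all $N$ with $L''=L$. Since $(c-1)L=-\Lambda$, the bounds (\ref{upper}) and (\ref{lower}) both equal $-I(\lambda)$ for $\Lambda<\lambda<L$.

If $\beta>0$, choose $0<\beta_1<\beta_2<\beta$ with $k\beta_1<L$. For infinitely many $q=q_i$ we have $\delta=\delta_i\le e^{-\beta_2q}$. For these put
\[
K=\lfloor e^{-\beta_1q}/\delta\rfloor,\qquad N=Kq .
\]
Since $K+1\ge\delta^{-(1-\beta_1/\beta_2)}$, we eventually have $e^{-wN/k}\le\delta/2$. Then $\nu\delta/2\le\|\theta_{\nu q-1}\|\le2\nu\delta<1/4q$ for $1\le\nu\le K$. By Eq.~(\ref{block}), the $\nu$th block has sum
\[
(L-k\beta_1)q-k\ln(K/\nu)+o(q).
\]
As $\sum_\nu\ln(K/\nu)\le K$, Eq.~(\ref{linear}) holds at multiples of $q$, with $L''=L-k\beta_1$. It holds in between as well, because $\ln g\le A$ and $q=o(N)$.

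Now set $\lambda=0$ in Eq.~(\ref{lower}) and let $\beta_1$ increase to $\min(\beta,L/k)$. Together with Eq.~(\ref{upper}) when $k\beta<L$, and with $F_+\le1$ otherwise, this proves Eq.~(\ref{rate}).

\medskip\noindent{\it The left tail.} Let $\beta=0$. From Lemmas~1 and~2 and $h_0\le\ln X$,
\[
N\lambda_N\ge S_N-cLN-o(N)\ge\Lambda N-k\max_{0\le j<N}r_j-o(N).
\]
Hence $\Prob(\lambda_N\le\Lambda-w)\le e^{-DwN/k+o(N)}$ for $w>0$.

For the converse, take the event $kr_{N-1}\ge wN$ and fix $K>2w/L$. On this event $r_j=o(N)$ for $-KN\le j\le N-2$, because $\beta=0$. Remove the phases with $kr_{-m}>Lm/2$ for some $m>KN$. They have measure $O(e^{-DLKN/2k})$, which is eventually less than half that of the event.

On the remaining phases Eq.~(\ref{h0}) gives $h_0\ge-o(N)$. Also $S_{N-1}=LN+o(N)$ and $S_N\le(L-w)N+o(N)$. Lemma~1 therefore gives
\[
N\lambda_N\le S_N-c(h_0+S_{N-1})+o(N)\le(\Lambda-w)N+o(N).
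\]

So both tails decay at the rate $I$. Since $I$ is strictly monotone on each side of $\Lambda$, subtracting tails gives Eq.~(\ref{ldp}). Finally, $\lambda_N\le S_N/N\le L+o(1)$. This proves Theorem~1. \qedbox

\medskip\noindent{\it The sine map.} The upper bound can be adapted to Eq.~(\ref{sine}). Let $y_*\approx2.029$ be the root of $\tan y=-y$ in $(\pi/2,\pi)$, and assume
\[
\beta=0,\qquad \pi a>1,\qquad Y:=2\pi(a+|b|)<y_* .
\]
We show that $F_+(N)$ then decays exponentially for every invariant probability measure that gives no weight to $x=0$.

The variable $y=2\pi|x|\in[0,Y]$ obeys Eq.~(\ref{map}) with $f(y)=\sin y$ and
\[
g(\theta)=4\pi a\,|\sin\pi(\theta-\theta^*)\sin\pi(\theta+\theta^*)|,\qquad \cos2\pi\theta^*=-b/a .
\]
Thus $L=\ln\pi a>0$. Lemma~2 did not use the sign of $L$, so it applies to each factor of $g$. This gives the lower bound in Eq.~(\ref{sums}) with $k=2$, where $r_j$ now refers to the nearer zero.

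For small $y_\eps$ we still have $\sin y\ge e^{-\eps}\min(y,y_\eps)$ on $[0,Y]$. Iterating from time $-n$ along a two--sided stationary orbit gives Eq.~(\ref{queue}), except that the right side is replaced by its minimum with $h_{-n}+S[-n,0)-\eps n$. This extra term tends to $+\infty$ along recurrence times, so it can be dropped.

The ratio $\ln|\cos y|/\ln(\sin y/y)$ exceeds $1$ on $(0,Y]$ and tends to $3$ at $0$. It is lower semicontinuous, so it is at least some $c_0>1$. Hence $N\lambda_N\le S_N-c_0R_N$, which gives Eq.~(\ref{half}) with $c_0$ in place of $c$. The proof of Eq.~(\ref{upper}) now yields
\[
F_+(N)\le\exp\left[-\frac{c_0-1}{2c_0}\,N\ln\pi a+o(N)\right].
\]

\subsection{Power laws}

We now prove Eq.~(\ref{power}).

\medskip\noindent{\it Upper bound on $F_+$.} There is nothing to prove if $\beta=\infty$, so let $L\le k\beta<\infty$. We first show that, for small $\eps$ and large $n$,
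\begin{equation}
\Prob(S_n\le\eps n)\le n^{-p_\eps+o(1)},\qquad p_\eps=\frac{D(L-4\eps)}{k\beta-L+(k+4)\eps}. \label{slow}
\end{equation}
Let $q=q_i\le n<q_{i+1}$, $\delta=\delta_i$ and $\rho=e^{-(L-4\eps)q/k}$. For large $n$ we have $\ln(2/\delta)\le(\beta+\eps)q$. The event $kr^*>\eps n$ has exponentially small probability, and we discard it.

If $S_n\le\eps n$, then $k\sum\text{peaks}\ge(L-2\eps)n$ by Lemma~2. The highest peak contributes at most $\eps n$ to this sum. The other peaks not exceeding $\ln(1/\rho)$ contribute at most $(L-4\eps)n$. Those that remain must contribute at least $\eps n$, and each is at most $(\beta+\eps)q$. So there are at least $c_1n/q$ $\rho$--visits, where $c_1=\eps/[k(\beta+\eps)]$. By Markov's inequality this has probability at most $(2\rho)^Dq/c_1$.

The same event restricts $n$. Counting the highest peak there are at least two visits, so $\delta<2\rho$. With $q'=q$ and $J=\lceil2q/c_1\rceil$ the conclusion of (\ref{count}) fails, although $8J\rho\le1$. Hence
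\[
n<4J\rho q/\delta\le Cq^2\rho\,e^{(\beta+\eps)q}.
\]
This bounds $q$ from below in terms of $\ln n$. Substituting into $(2\rho)^Dq/c_1$ gives Eq.~(\ref{slow}).

Next suppose that $h_0<-s$, with $s$ large. By Eq.~(\ref{queue}) with $\eps/2$, some $m$ satisfies $S[-m,0)\le\eps m/2-s+C$. Put $u=m+s/2A$. From the fixed sequence $\lceil(1+\eps/4A)^\nu\rceil$ choose a member $n$ with $u\le n\le(1+\eps/2A)u$. Then
\[
S[-n,0)\le S[-m,0)+A(n-m)\le\eps n .
\]
Summing Eq.~(\ref{slow}) over the members $n\ge s/2A$ gives $\Prob(h_0<-s)\le s^{-p_\eps+o(1)}$.

By Eq.~(\ref{half}), for large $N$ the event $\lambda_N>0$ requires either $S_N\le\eps N$ or $h_0<-(c-1)\eps N/2c$. So $F_+(N)\le N^{-p_\eps+o(1)}$, and $p_\eps\to p$ as $\eps\to0$.

\medskip\noindent{\it Lower bound on $F_+$.} Let $L/k<\beta_1<\beta$, and take $\eps<L$ with $L+3\eps<k\beta_1$. For large $q=q_i$ with $\delta=\delta_i\le e^{-\beta_1q}$, put
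\[
\rho_\pm=e^{-(L\mp\eps)q/k},\quad K_-=\lfloor\rho_-/\delta\rfloor,\quad K_+=\lceil\rho_+/\delta\rceil,\quad t_\pm=qK_\pm,\quad N=\lfloor\eps t_-/8A\rfloor .
\]
Then $t_+/N\le Ce^{2\eps q/k}=o(t_-)$.

Choose a coordinate in which $v_i$ has modulus $\delta$. Let $\Omega$ be the set of $\theta\in[-\rho_-,\rho_-]^D$ for which this coordinate is at least $\delta/4$ away from $\delta\mathbb Z$. Its measure is at least $(2\rho_-)^D/3$.

For $\theta\in\Omega$, the blocks of $[0,t_+)$ begin at the phases $\theta+\nu v_i$, $0\le\nu<K_+$. These have norm below $1/4q$, so Eq.~(\ref{block}) applies. The first $K_-$ of the norms are at most $2\rho_-$. The $\nu$th smallest of all $K_+$ norms is at least $\nu\delta/4$, so their geometric mean is at least $\rho_+/4e$. Therefore
\[
S_{t_-}\le-\eps t_-/2,\qquad S_{t_+}\ge0 .
\]

Cut $[t_-,t_+)$ into windows of length $N$ and a remainder. On some window the sum of $\ln g$ is at least $1$, for otherwise $S_{t_+}-S_{t_-}\le t_+/N+AN<\eps t_-/2$. Throughout the first such window,
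\[
h_j\le h_0+S_j\le\ln X-\eps t_-/2+t_+/N+AN\le-\eps t_-/4 .
\]
Since $\ln f'(x)\ge-Cx$, this window has $N\lambda_N\ge1-CNe^{-\eps t_-/4}>0$.

Thus $\Omega$ is covered by at most $t_+/N$ translates of the set $\{\lambda_N>0\}$. It follows that
\[
F_+(N)\ge C^{-1}e^{-[D(L+\eps)+2\eps]q/k},\qquad\text{while}\quad \ln N\ge[\beta_1-(L+\eps)/k]\,q-C .
\]
Letting $q\to\infty$, then $\eps\to0$ and $\beta_1\to\beta$, completes the proof of Theorem~2. \qedbox

\subsection{The variance}

The function $\xi=\ln f'+\eta$ is Lipschitz on $[0,X]$, and Eq.~(\ref{R}) gives
\[
N\lambda_N=h_N-h_0+\sum_{j<N}\xi(\varphi(\theta_j)).
\]
By Eq.~(\ref{h0}), $h_0$ has an exponential tail, so $h_N-h_0$ is bounded in mean square. To estimate the sum we replace $\varphi$ by $\varphi_n$.

The $n$--step fibre map is increasing and concave. Hence
\[
0\le\varphi_n(\theta_n)-\varphi(\theta_n)\le X\min(1,e^{n\lambda_n}).
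\]
By Theorem~1, $\Prob(\lambda_n>\Lambda/2)$ is exponentially small. So $\|\varphi_n-\varphi\|_{L^2}\le Ce^{-c_2n}$ for some $c_2>0$.

The function $\varphi_n$ is Lipschitz. Since $0<xf'/f\le1$, logarithmic differentiation gives
\[
|\varphi_n'(\theta)|\le\varphi_n(\theta)\sum_{j=1}^n\frac{|g'(\theta_{-j})|}{g(\theta_{-j})}.
\]
Since $f(x)\le x$, we also have $\varphi_n(\theta)\le X\min\{1,e^{Aj}g(\theta_{-j})\}$ for $1\le j\le n$. The total variation of $\varphi_n$ is therefore at most
\[
C\sum_{j=1}^n\int\min\{\|\theta\|^{-1},e^{Aj}\}\,d\theta\le Cn^2 .
\]

By Koksma's inequality \cite{kn}, $\sum_{j<N}\xi(\varphi_n(\theta_j))$ differs from its mean by at most $Cn^2\Delta_N$. Altogether,
\[
N\sigma_N\le C(1+Ne^{-c_2n}+n^2\Delta_N).
\]
Taking $n=\lceil c_2^{-1}\ln N\rceil$ gives the upper bound of Theorem~3.

For the lower bound, apply the triangle inequality for standard deviations to $(N+1)\lambda_{N+1}(\theta)-N\lambda_N(\theta)=\lambda_1(\theta_N)$. We have $\sigma_1>0$ because $\lambda_1$ tends to $-\infty$ at $\theta=0$. \qedbox

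\subsection{The saddle--node bifurcation}

We use two published facts about $H_\theta$, for $\kappa>1$ and Diophantine $\omega$.

(a) On the spectrum, the transfer matrices have Lyapunov exponent $\ell=\ln\kappa$ \cite{bj}. Their norms over $n$ steps are at most $e^{\ell n+o(n)}$, uniformly in $\theta$ \cite{furman}.

(b) If $H_0\psi=E\psi$, $\psi_0=1$ and $|\psi_n|\le1+|n|$, then $|\psi_n|\le e^{-\ell|n|+o(|n|)}$. This is Theorem~1.1 of Ref.~\cite{liu}, which is proved there for such generalized eigenfunctions; see also Ref.~\cite{jks}.

\medskip\noindent{\it The two graphs.} Put $B=E+1+2\kappa$. For $E<z\le E+1$, let $G_z(m,n)$ be the kernel of $(z-H_\theta)^{-1}$. Let $\varphi_z^+(\theta)$ and $\varphi_z^-(\theta)$ be the ratios $\psi_1/\psi_0$ of the positive solutions at energy $z$ that decay at $-\infty$ and $+\infty$ respectively. The usual Wronskian formula gives, for $n>0$,
\begin{equation}
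G_z(0,0)=\frac1{\varphi_z^+-\varphi_z^-},\qquad
G_z(0,n)^2=G_z(0,0)\,G_z(n,n)\prod_{j=0}^{n-1}\frac{\varphi^-_z(\theta_j)}{\varphi_z^+(\theta_j)} . \label{green}
\end{equation}

Ratios of consecutive terms of a positive solution lie in $[1/B,B]$. Both $1/\varphi_z^+$ and $\varphi_z^-$ are diagonal entries of half--line resolvents, so they are monotone in $z$. The limits of $\varphi_z^\pm$ as $z\downarrow E$ are the invariant graphs $\varphi^\pm$. Put
\[
G(\theta)=\lim_{z\downarrow E}G_z(0,0)=\frac1{\varphi^+(\theta)-\varphi^-(\theta)} .
\]

The next lemma combines Aubry duality at a spectral edge, as used by Puig \cite{puig}, with the standard ground--state transformation.

\medskip\noindent{\bf Lemma 3.} {\it There is a positive sequence $\psi_n=e^{-\ell|n|+o(|n|)}$ such that $G(\theta)$ lies between two positive constant multiples of $\sum_{n\in\mathbb Z}\psi_n^2/\|\theta_n\|^2$.}

\medskip\noindent{\it Proof.} Under the Fourier transform $\psi\mapsto W(y)=\sum\psi_ne^{2\pi iny}$, the operator $H_\theta$ becomes
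\begin{equation}
W(y)\mapsto2\cos(2\pi y)W(y)+\kappa\,[e^{2\pi i\theta}W(y+\omega)+e^{-2\pi i\theta}W(y-\omega)], \label{dual}
\end{equation}
and the unit vector at site $0$ becomes the constant $1$. Consider the convergent series
\[
(z-H_\theta)^{-1}=\sum_{m\ge0}(H_\theta+B)^m/(z+B)^{m+1}.
\]
At $\theta=0$ all its coefficients are nonnegative in both representations. So the sequence $G_z(n,0)$ at $\theta=0$ is positive and positive definite. In the representation (\ref{dual}) a change of $\theta$ only inserts phases, so $G_z(0,0)$ is largest at $\theta=0$.

This largest value diverges as $z\downarrow E$. Otherwise Eq.~(\ref{green}) would make $G_z(m,n)$ decay exponentially in $|m-n|$, uniformly in $z$. The resolvent would then stay bounded, although $E$ is in the spectrum.

A subsequential limit of $G_z(n,0)/G_z(0,0)$ at $\theta=0$ is therefore a positive definite solution of $H_0\psi=E\psi$, with $0\le\psi_n\le\psi_0=1$. Since $\psi_{n+1}+\psi_{n-1}\le B\psi_n$, all terms are positive and consecutive terms are comparable. Facts (a) and (b) now bound $\psi_n$ from below and from above, giving $\psi_n=e^{-\ell|n|+o(|n|)}$.

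The transform $W$ of $\psi$ is continuous and nonnegative. By Eq.~(\ref{dual}), a zero of $W$ would propagate along a dense orbit. Hence $W>0$ everywhere.

Write a general square--integrable function as $W\zeta$. The eigenvalue equation for $W$ gives
\[
\langle W\zeta,(E-H_\theta)W\zeta\rangle=\kappa\int W(y)W(y+\omega)\,|\zeta(y)-e^{2\pi i\theta}\zeta(y+\omega)|^2dy .
\]
Up to constant factors this is $\sum\|\theta_n\|^2|\zeta_n|^2$, where $\zeta_n$ are the Fourier coefficients of $\zeta$. The variational formula for the resolvent gives
\[
G(\theta)=\sup_\zeta\Big\{2\,{\rm Re}\sum_n\psi_n\zeta_n-\langle W\zeta,(E-H_\theta)W\zeta\rangle\Big\}.
\]
Inserting the two--sided bound and maximizing over each $\zeta_n$ proves the lemma. \qedbox

\medskip
The two graphs therefore meet over the dense orbit of $0$, and are distinct almost everywhere. By (a) and Oseledets' theorem the projective map has exactly two ergodic measures. These must be carried by $\varphi^+$ and $\varphi^-$, with $\int\ln\varphi^\pm=\pm\ell$. Since $dx_{j+1}/dx_j=x_j^{-2}$, we get $\Lambda=-2\ell$. The norm bound in (a) gives $|\lambda_N|\le2\ell+o(1)$.

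\medskip\noindent{\it Proof of Theorem 4.} Put $u_j=\ln G(\theta_j)$ and $\Psi_j=\ln[\varphi^+(\theta_j)/\varphi^-(\theta_j)]$. One step of the map divides $\varphi^+-\varphi^-$ by $\varphi^+\varphi^-$, so
\begin{equation}
N\lambda_N=u_0-u_N-\sum_{j<N}\Psi_j . \label{hid}
\end{equation}

Discard the phases with $r_n>\ell|n|/4$ for some $|n|>5N$. They have measure $O(e^{-5\ell N/4})$. Let $r^*=r_{n^*}$ be the largest $r_n$ with $|n|\le5N$.

The Diophantine condition reads $\|n\omega\|\ge C^{-1}|n|^{-\tau}$ for some $\tau\ge1$. Times with $r_n>t$ are thus at least $C^{-1}e^{t/\tau}$ apart. Apart from $n^*$, at most $CNe^{-t/\tau}$ of them have $|n|\le5N$. Hence
\begin{equation}
\sum_{|n|\le5N,\ n\ne n^*}e^{r_n/2\tau}\le CN, \label{moment}
\end{equation}
and in particular these $r_n$ are $O(\ln N)$.

By Lemma~3, $G(\theta_j)$ is comparable to $\sum_n\psi_{n-j}^2e^{2r_n}$. For $0\le j\le N$ the terms with $|n|>5N$ contribute $o(1)$. Also $G\ge1/B$. It follows that
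\begin{equation}
u_j=2\,(r^*-\ell|j-n^*|)^++o(N)\qquad(0\le j\le N). \label{tent}
\end{equation}
This is a tent over the interval $T=[n^*-r^*/\ell,\,n^*+r^*/\ell]$. Let $N_\uparrow$ and $N_\downarrow$ be the lengths of the parts of $[0,N]$ under its rising and falling sides. We claim that
\begin{equation}
\sum_{j<N}\Psi_j=2\ell\,(N-N_\uparrow-N_\downarrow)+o(N). \label{psi}
\end{equation}

Fix $\eps>0$. At times in $T$ that are at least $\eps N$ from its ends, $0\le\Psi_j\le Be^{-u_j}$ is exponentially small.

Now let $Q\subset[0,N)$ be an interval of length at least $\eps N$, at distance at least $\eps N$ from $T$. On $Q$ the term $n=n^*$ is $o(1)$ as well. The power $1/4\tau$ is subadditive, so Eq.~(\ref{moment}) gives
\[
\sum_{j\in Q}G(\theta_j)^{1/4\tau}\le CN .
\]
Consider any limit, as $N\to\infty$, of the empirical measures of $(\theta_j,\varphi^+(\theta_j),\varphi^-(\theta_j))$ over such intervals. It is invariant for the motion of pairs $(\theta,x,x')$. By the last bound $(x-x')^{-1/4\tau}$ is integrable, so $x>x'$ almost surely. Both marginals are invariant, so they are carried by the two graphs. Thus $x=\varphi^+(\theta)$ and $x'=\varphi^-(\theta)$ almost surely.

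By compactness, the average of $\Psi_j$ over $Q$ tends uniformly to $\int\ln(\varphi^+/\varphi^-)=2\ell$. Only $O(\eps N)$ times are not covered by these two cases, and $\Psi_j$ is bounded. This proves Eq.~(\ref{psi}).

Equation~(\ref{tent}) gives $u_0-u_N=2\ell(N_\downarrow-N_\uparrow)+o(N)$. With Eqs.~(\ref{hid}) and (\ref{psi}) we obtain
\begin{equation}
N\lambda_N=-2\ell N+4\ell N_\downarrow+o(N).
\end{equation}

Put $w=(\lambda+2\ell)/4\in(0,\ell)$. Since $N_\downarrow\le r^*/\ell$, the event $\lambda_N>\lambda$ requires $r^*\ge wN-o(N)$. This has probability at most $e^{-wN+o(N)}$.

Conversely, suppose $r_0\ge w'N$ with $w<w'<\ell$. For large $N$ this forces $n^*=0$ and $N_\downarrow\ge w'N/\ell$, so $\lambda_N>\lambda$. This event has probability $2e^{-w'N}$.

In both estimates the discarded set is negligible, because $w,w'<5\ell/4$. Letting $w'\downarrow w$ completes the proof. \qedbox

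\section{SUMMARY}

For concave pinched maps with typical frequencies, the large deviations of $\lambda_N$ come from one close approach of the phase to the zero of the forcing. The orbit is thrown towards the repeller, and while it recovers it expands at the rate $L$ instead of contracting at the rate $|\Lambda|$. This gives the piecewise linear function (\ref{ldp}) and the relation
\[
\frac1\gamma=\frac kD\left(\frac1L+\frac1{|\Lambda|}\right).
\]
For the model of Ref.~\cite{rfj} it replaces the two bounds by one exact rate, valid all the way down to the blowout. The same relation holds at the saddle--node bifurcation of the Harper map, which confirms the expectation of Ref.~\cite{rfj} for that family.

When $\beta>0$, close approaches repeat and slow the recovery. Beyond $k\beta=L$ the best bound on $F_+$ is a power law, although the attractor is created by the same bifurcation. Without an assumption on the frequency, the form of the decay therefore does not identify the route to the SNA.

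Some questions remain open. Our power law is arithmetic in origin, and it does not explain the one reported in Ref.~\cite{pr} for intermittent SNAs of the logistic map with golden--mean forcing. We have not treated that map, nor saddle--node bifurcations other than that of the Harper map.

\begin{thebibliography}{99}

\bibitem{gopy} C. Grebogi, E. Ott, S. Pelikan, and J. A. Yorke, Physica D {\bf 13}, 261 (1984).

\bibitem{pf} A. Pikovsky and U. Feudel, Chaos {\bf 5}, 253 (1995).

\bibitem{pr} A. Prasad and R. Ramaswamy, {\it Finite--time Lyapunov exponents of strange nonchaotic attractors}, arXiv:chao-dyn/9801021 (1998).

\bibitem{rfj} F. Remo, G. Fuhrmann, and T. J\"ager, {\it On the probability of positive finite--time Lyapunov exponents on strange non--chaotic attractors}, arXiv:2210.15292 (2022).

\bibitem{gj} M. Gr\"oger and T. J\"ager, Commun. Math. Phys. {\bf 320}, 101 (2013).

\bibitem{keller2} G. Keller, {\it Stability index for chaotically driven concave maps}, arXiv:1209.2287 (2012).

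\bibitem{aj} A. Avila and S. Jitomirskaya, Ann. Math. {\bf 170}, 303 (2009), Lemma 9.7.

\bibitem{ayz} A. Avila, J. You, and Q. Zhou, Duke Math. J. {\bf 166}, 2697 (2017).

\bibitem{jl} S. Jitomirskaya and W. Liu, Ann. Math. {\bf 187}, 721 (2018).

\bibitem{keller} G. Keller, Fund. Math. {\bf 151}, 139 (1996).

\bibitem{yl} T. Yal\c{c}\i nkaya and Y.-C. Lai, Phys. Rev. Lett. {\bf 77}, 5039 (1996).

\bibitem{herman} M. Herman, Comment. Math. Helv. {\bf 58}, 453 (1983).

\bibitem{bjer} K. Bjerkl\"ov, Commun. Math. Phys. {\bf 272}, 397 (2007).

\bibitem{kn} L. Kuipers and H. Niederreiter, {\it Uniform Distribution of Sequences} (Wiley, New York, 1974), Chap.~2.

\bibitem{bj} J. Bourgain and S. Jitomirskaya, J. Stat. Phys. {\bf 108}, 1203 (2002).

\bibitem{furman} A. Furman, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 33}, 797 (1997).

\bibitem{liu} W. Liu, Ergodic Theory Dynam. Systems {\bf 40}, 1875 (2020); arXiv:1805.01581.

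\bibitem{jks} S. Jitomirskaya, D. A. Koslover, and M. S. Schulteis, Ann. Henri Poincar\'e {\bf 6}, 103 (2005).

\bibitem{puig} J. Puig, Commun. Math. Phys. {\bf 244}, 297 (2004).

\end{thebibliography}
\end{document}
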